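# Multi-loop integrals in the physical region: contour deformation without tuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Above threshold, Feynman parameter integrals are evaluated on complex contours whose size is fixed by sampling, training or trial and error. We show that a valid size can be given in advance. The deformation $z_e=x_e\,[1-i\lambda\,\partial_e(\mathcal F/\mathcal U)]$ respects the causal prescription for all $0\le\lambda\le 8/s$, where $\sqrt s$ is the centre-of-mass energy. This holds for every graph, at any loop order and for any masses. The constant 8 is optimal for real squared masses, and it cannot be raised to 10 for non-negative ones. For integrals with ultraviolet and infrared divergences we give a second explicit contour. It is common to all sectors of a sector decomposition and works whenever no face of the Newton polytope of $\mathcal F$ carries a positive solution of the Landau equations.

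## 1. Introduction

Many predictions for the LHC require integrals with two or more loops and several mass scales, for which no analytic expressions are known. Sector decomposition [1] provides a general numerical approach. Borowka et al. [2] review the method, its implementation in pySecDec [3], and its application to Higgs boson pair production.

The method has two parts. First, endpoint singularities are factorised and turned into poles in the regulator $\epsilon$. There are algorithms for this which are guaranteed to terminate [4,5]. Second, the contour is moved into the complex domain to avoid the threshold singularities. Here there has been no comparable guarantee. The deformation has the correct sign if a parameter $\lambda$ is small enough, but what is small enough has to be found out for each integral and each kinematic configuration.

In this paper we give explicit contours and prove that they are valid. Theorem 1 fixes the size of the projective gradient deformation in terms of $s$ alone. One might expect the admissible size to shrink as the degree of the graph polynomials grows, but it does not. Theorem 2 gives a contour which can be combined with the subtraction of endpoint singularities. All results are analytic, and we make no claims about run times.

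## 2. Methods and tools for physical kinematics

Numerical contour deformation goes back to Soper [6] and was developed for Feynman parameters in [7–10]. In SecDec, the variables $t_j\in[0,1]$ of a sector with polynomial $\mathcal F_k$ are deformed as

$$t_j\to t_j-i\lambda_j\,t_j(1-t_j)\,\partial_j\mathcal F_k .\tag{1}$$

At one loop $\mathcal F$ is quadratic in the Feynman parameters, so the imaginary part generated by a shift along its gradient is known exactly. Beyond one loop, terms of order $\lambda^3$ can reverse its sign.

Mizera [11], see also [12], introduced the projective deformation

$$z_e=x_e\exp(-i\lambda\,\partial_e\mathcal V),\qquad \mathcal V=\mathcal F/\mathcal U ,\tag{2}$$

for sufficiently small $\lambda$. Borinsky, Munch and Tellander use it with finite $\lambda$ in feyntrop [13], and Xu recently applied it to complete two-loop amplitudes [14]. Table 1 lists how the size is chosen.

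**Table 1.** Choice of the deformation in Feynman parameter space.

| Approach | Size of the deformation |
|---|---|
| SecDec, pySecDec [3,10] | presampled, then reduced after a failed sign check |
| feyntrop [13] | chosen by the user, by trial and error |
| Optimised contours [15] | trained at each kinematic point |
| Regional contours [16] | trained over a region, with a penalty for wrong signs |
| This work | closed formula, with proof of validity |

Ref. [13] suggests on dimensional grounds that $\lambda$ should be of the order of the inverse square of the largest scale. Munch [17] poses the problem of finding a canonical choice of $\lambda$, and thus a contour with no free parameter. Our results supply such a choice. To our knowledge, no bound on $\lambda$ which is uniform in the graph has been given before.

There are also deformations in momentum space [18,19], and methods which avoid a deformation by splitting the domain along $\mathcal F=0$ [20]. Dissection can treat Landau pinches inside the domain [21], which gradient deformations, including ours, cannot.

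## 3. Contour deformation

### 3.1 Feynman parameter integrals

Consider a connected graph with $L\ge1$ loops, $N\geq 2$ edges, real squared masses $m_e^2$ and real external momenta. Let $p_v$ be the total external momentum entering the vertex $v$. The edge momenta are $q=\hat p+Bk$. Here $\hat p$ is one solution of momentum conservation, and the columns of the $N\times L$ matrix $B$ are a basis of the *circulations*, that is, the flows without sources. The graph polynomials are defined by

$$\mathcal U(z)=\det M(z),\quad M(z)=B^{T}\mathrm{diag}(z)B,\qquad 
\mathcal V(z)=\frac{\mathcal F(z)}{\mathcal U(z)}=\operatorname*{stat}_k\sum_e z_e\,(m_e^2-q_e^2),$$

where "stat" denotes the stationary value. We assume $\mathcal F\not\equiv0$.

With propagator powers $\nu_e$ and $\omega=\sum_e\nu_e-LD/2$, the Feynman integral is, up to the usual prefactor, the limit $\delta\to0^+$ of

$$I_\delta=\int x^\nu\;\mathcal U^{-D/2}\Big(\mathcal V-i\delta\sum_e x_e\Big)^{-\omega}\,\Omega,\qquad 
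\Omega=\delta\Big(1-\sum_e x_e\Big)\prod_e\frac{dx_e}{x_e}.\tag{3}$$

The integrand has degree zero, so we may equally set $x_N=1$ and use $\Omega=\prod_{e<N}dx_e/x_e$.

For $x_e>0$ let $q_e(x)$ be the stationary momenta. They obey Kirchhoff's laws, so each component $q^\mu(x)$ is the electrical current in a network with resistances $x_e$ and sources $p_v^\mu$ [22]. Kirchhoff's spanning tree formula reads

$$q_e(x)=\sum_T\frac{\prod_{f\notin T}x_f}{\mathcal U(x)}\;q_e^{T},\tag{4}$$

where $q^T$ routes the external momenta through the tree $T$. Hence $q_e$ and $x_f\partial_fq_e$ are bounded. We define

$$g_e=m_e^2-q_e(x)^2,\qquad \Delta(x)=\sum_e x_e\,g_e^2 .$$

The Landau equations at a point with all $x_e>0$ are equivalent to $\Delta=0$.

We next derive an exact formula for finite deformations. Put $X=\mathrm{diag}(x)$ and $Y=X^{1/2}BM(x)^{-1/2}$, so that $Y^TY=1$ and, by stationarity, $Y^TX^{1/2}q^\mu(x)=0$. Let $z_e=x_e(1+w_e)$ and $W=\mathrm{diag}(w)$, and let $\eta_\mu=\pm1$ be the signs in the metric. If the loop momenta are shifted by $M(x)^{-1/2}\kappa$ from their stationary values at $x$, then

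$$\sum_e z_e(m_e^2-q_e^2)=\sum_e z_eg_e-\sum_\mu\eta_\mu\big[\,2\,\kappa^{\mu T}c^\mu+\kappa^{\mu T}(1+Y^TWY)\,\kappa^\mu\big],
\qquad c^\mu=Y^TWX^{1/2}q^\mu(x).$$

Taking the stationary value in $\kappa$ gives

$$\mathcal V(z)=\sum_e z_eg_e+\sum_\mu\eta_\mu\;c^{\mu T}(1+Y^TWY)^{-1}c^\mu,\qquad 
\mathcal U(z)=\mathcal U(x)\det(1+Y^TWY).\tag{5}$$

In particular, $\partial_e\mathcal V=g_e$ and $\mathcal V(x)=\sum_e x_eg_e$.

Eq. (5) also controls $\mathcal U$. Suppose that $\mathrm{Re}(z_e/x_e)\ge c_1>0$ and $|z_e/x_e|\le c_2$ for all $e$. The matrix $1+Y^TWY$ then has real part at least $c_1$ and norm at most $c_2$. Therefore

$$\|(1+Y^TWY)^{-1}\|\le c_1^{-1},\qquad c_1^L\le|\mathcal U(z)/\mathcal U(x)|\le c_2^L .\tag{6}$$

Its eigenvalues lie in the right half-plane. The sum of their principal logarithms is the continuous branch of $\log[\mathcal U(z)/\mathcal U(x)]$, which we use throughout.

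We need Cauchy's theorem in the following form.

**Lemma 1.** *Let $z_e=x_e\exp\varphi_e(\theta,x)$ for $\theta$ in a compact interval. Assume that $\varphi$ is smooth and of degree zero in $x$, with $\partial_\theta\varphi_e$ and $x_f\partial_f\varphi_e$ bounded. Let $\mathcal I$ be a product of powers of homogeneous polynomials, of total degree zero. Assume that these polynomials do not vanish at any $z(\theta,x)$, and choose the branches continuously. If $|\mathcal I(z)|$ has an $\Omega$-integrable majorant independent of $\theta$, then*

$$\int\mathcal I(z)\,\mathcal J\,\Omega,\qquad \mathcal J=\det(\delta_{ef}+x_f\partial_f\varphi_e),$$

*is independent of $\theta$.*

*Proof.* Put $\ell_e=\log(x_e/x_N)$ and $u_e=\ell_e+\varphi_e-\varphi_N$ for $e<N$. Locally $\mathcal I$ is a holomorphic function of $u$, so the form $\mathcal I\,du_1\wedge\dots\wedge du_{N-1}$ is closed on the space of $(\theta,\ell)$. The matrix defining $\mathcal J$ fixes the vector $(1,\dots,1)$ and induces $\partial u/\partial\ell$ on the quotient. Hence the form equals $\mathcal I\mathcal J\Omega$ at fixed $\theta$.

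Multiply it by a smooth cutoff $\Theta(\ell/R)$ of compact support, with $\Theta(0)=1$. By Stokes' theorem, the integrals at two values of $\theta$ differ by $O(1/R)$ times the integral of the majorant. Now let $R\to\infty$. ∎

The limit $\delta\to0$ will be controlled by an elementary fact. For $0\le\alpha<\pi/2$,

$$\mathrm{Im}\,\zeta_1\le0,\quad|\arg\zeta_2|\le\alpha\quad\Longrightarrow\quad|\zeta_1-i\zeta_2|\ge|\zeta_1|\cos\alpha .\tag{7}$$

It holds because the angle between $\zeta_1$ and $-i\zeta_2$ is at most $\pi/2+\alpha$.

### 3.2 The size of the deformation

We consider the linear version of (2),

$$z_e=x_e\,(1-i\lambda g_e).\tag{8}$$

The one-loop bubble with $p^2=s>0$ shows how large $\lambda$ can be at best. Here $\mathcal V=m_1^2z_1+m_2^2z_2-s\,z_1z_2/(z_1+z_2)$. At $x_1=x_2=\frac12$ we have $g_e=m_e^2-s/4$. Writing $\lambda g_{1,2}=A\mp r$, we find

$$\mathrm{Im}\,\mathcal V(z)=-\frac{A^2+r^2}{\lambda}-\frac{s\,r^2}{4}\,\frac{A}{1+A^2}.\tag{9}$$

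For $A=-1$ this is $sr^2/8-(1+r^2)/\lambda$, which is positive for large $r$ as soon as $\lambda s>8$. Large $r$ requires $m_1^2<0$. For an example with ordinary masses, take $m_1^2=0$, $m_2^2=7s/20$ and $\lambda=10/s$. Then $A=-3/4$, $r=7/4$ and $\mathcal V(z)=(-113+i)\,s/200$, which lies on the wrong side of the cut.

We will show that the threshold $8/s$ found in this example holds for all graphs.

We call the kinematics *physical* if the external legs can be divided into incoming and outgoing ones, with non-zero momenta in the closed forward light cone and total momentum $P$ satisfying $s=P^2>0$. In that case we set $S=s$ and work in the rest frame of $P$. For any other real momenta, in a metric of any signature, we set

$$S=\sum_\mu\Big(\tfrac12\sum_v|p_v^\mu|\Big)^2 .$$

We assume $S>0$, since otherwise $\mathcal V$ is linear and (8) has the correct sign for every $\lambda$. Let $\bar m^2=\max_e|m_e^2|$.

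**Theorem 1.** *The following holds for every graph, all real $m_e^2$ and all $x_e>0$.*

*(a) On the contour (8), for every $\lambda\ge0$,*

$$\mathrm{Im}\,\mathcal V(z)\le-\lambda\Big(1-\frac{\lambda S}{8}\Big)\Delta(x),\qquad|\mathcal U(z)|\ge\mathcal U(x).\tag{10}$$

*Thus $\mathrm{Im}\,\mathcal V(z)\le0$ for $\lambda\le8/S$. For $0<\lambda<8/S$, equality holds only at solutions of the Landau equations.*

*(b) On the contour (2), for $0\le\lambda\le1/(S+\bar m^2)$, we have $\mathrm{Im}\,\mathcal V(z)\le-\lambda\Delta(x)/3$ and $\mathcal U(z)\ne0$.*

By (9), the sign statement in (a) fails if 8 is replaced by any larger number. If only $m_e^2\ge0$ are allowed, the best constant is at least 8 and smaller than 10.

The choice $\lambda=4/s$ makes the bound (10) strongest, giving $\mathrm{Im}\,\mathcal V(z)\le-2\Delta/s$. This is a large deformation: $\lambda g_e$ is of order one for a line with virtuality of order $s$.

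### 3.3 Two inequalities

The proof rests on one inequality for networks and one for the external momenta.

**Lemma 2.** *Let $j$ be the unit electrical current between two vertices. Then $|j_e|\le1$, and every real circulation $k$ satisfies*

$$\sum_e x_e\,j_e^2\,k_e^2\le\frac14\sum_e x_e\,k_e^2 .$$

*Proof.* Orient the edges so that $j_e\ge0$. The potential $\psi$ drops by $x_ej_e$ along the edge $e$. Let $h$ lie between the extreme values of $\psi$ and differ from all its vertex values, and let $E_h$ be the set of edges joining $\{\psi>h\}$ to $\{\psi<h\}$.

All edges in $E_h$ point downwards and have $j_e>0$. The net current out of a set of vertices is $0$ or $\pm1$, and the net flow of a circulation is $0$. Hence

$$\sum_{e\in E_h}j_e=1,\qquad\sum_{e\in E_h}k_e=0 .$$

Each edge belongs to $E_h$ for a set of levels $h$ of length $x_ej_e$. This shows $j_e\le1$, and also

$$\sum_e x_ej_e^2k_e^2=\int dh\sum_{e\in E_h}j_ek_e^2,\qquad\sum_e x_ek_e^2\ge\int dh\sum_{e\in E_h}\frac{k_e^2}{j_e}.$$

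It therefore suffices to prove

$$\sum_{e\in E_h}\frac{k_e^2}{j_e}\Big(\frac14-j_e^2\Big)\ge0 .\tag{11}$$

This is clear if all $j_e\le\frac12$. Otherwise exactly one edge, say $e=1$, has $j_1=a>\frac12$, and all others have $j_e\le1-a$. Let $\Sigma=\sum_{e\ne1}k_e^2/j_e$, where the sum runs over $E_h$. By the Cauchy–Schwarz inequality, $k_1^2=(\sum_{e\ne1}k_e)^2\le(1-a)\Sigma$. The left-hand side of (11) is then at least

$$\Big[\frac14-(1-a)^2-\frac{1-a}{a}\Big(a^2-\frac14\Big)\Big]\Sigma=\frac{(a-\frac12)^2}{a}\,\Sigma\ge0 .\qquad∎$$

**Lemma 3.** *Attach to each vertex a vector $b_v$ in a Euclidean space, with $|b_u-b_v|\le d$ for all $u,v$. Then*

$$\sum_\mu\Big|\sum_vp_v^\mu\,b_v\Big|^2\le S\,d^2 .$$

*Proof.* Since $\sum_vp_v^\mu=0$, the vector $\sum_vp_v^\mu b_v$ is $\frac12\sum_v|p_v^\mu|$ times a difference of two convex combinations of the $b_v$. This proves the claim for the second definition of $S$.

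For physical kinematics, write the incoming momenta as $\sqrt s\,y_i(1,\vec\beta_i)$. Then

$$y_i>0,\qquad\sum_iy_i=1,\qquad|\vec\beta_i|\le1,\qquad\sum_iy_i\vec\beta_i=0 .$$

Let $b_i$ be the vector at the vertex where leg $i$ is attached, and define

$$\bar b=\sum_iy_ib_i,\qquad\sigma^2=\sum_iy_i|b_i-\bar b|^2,\qquad T=\sum_iy_i\,\vec\beta_i\otimes(b_i-\bar b).$$

In the Frobenius norm, $\|T\|\le\sum_iy_i|b_i-\bar b|\le\sigma$. Define $\bar b',\sigma',T'$ in the same way from the outgoing legs, labelled by $f$. The quantity to be bounded is $s\,(|\bar b-\bar b'|^2+\|T-T'\|^2)$.

The numbers $y_iy_f(1+\vec\beta_i\cdot\vec\beta_f)$ are non-negative. They form a probability distribution on pairs $(i,f)$ with marginals $y_i$ and $y_f$. Averaging $|b_i-b_f|^2$ with this distribution gives

$$d^2\ge|\bar b-\bar b'|^2+\sigma^2+\sigma'^2-2\langle T,T'\rangle\ge|\bar b-\bar b'|^2+\|T-T'\|^2 .\qquad∎$$

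### 3.4 Proof of Theorem 1

Fix a vertex $v_0$ and let $j^{(v)}$ be the unit current from $v$ to $v_0$. Then $q^\mu(x)=\sum_vp_v^\mu j^{(v)}$, and $j=j^{(u)}-j^{(v)}$ is the unit current from $u$ to $v$.

First let $w$ be real, and put $b_v=Y^TWX^{1/2}j^{(v)}$, so that $c^\mu=\sum_vp_v^\mu b_v$. For a unit vector $n\in\mathbb R^L$ we have $Yn=X^{1/2}k$, where $k$ is a circulation with $\sum_e x_ek_e^2=1$. By the Cauchy–Schwarz inequality and Lemma 2,

$$n\cdot(b_u-b_v)=\sum_e x_ew_ej_ek_e\le\frac12\Big(\sum_e x_ew_e^2\Big)^{1/2}.$$

Lemma 3 now gives the central estimate

$$\sum_\mu|c^\mu|^2\le\frac S4\sum_e x_e|w_e|^2 .\tag{12}$$

It extends to complex $w$ by adding the estimates for the real and imaginary parts. Applying Lemma 3 to the numbers $b_v=j_e^{(v)}$ gives $\sum_\mu(q_e^\mu)^2\le S$, and hence

$$|g_e|\le S+\bar m^2.\tag{13}$$

*(a)* Here $w_e=-i\lambda g_e$. Thus $c^\mu=-i\lambda\hat c^\mu$ with $\hat c^\mu$ real, and $\sum_\mu|\hat c^\mu|^2\le S\Delta/4$ by (12). With the real symmetric matrix $A=\lambda\,Y^T\mathrm{diag}(g)\,Y$, eq. (5) becomes

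$$\mathcal V(z)=\mathcal V(x)-i\lambda\Delta-\lambda^2\sum_\mu\eta_\mu\;\hat c^{\mu T}\,\frac{1+iA}{1+A^2}\,\hat c^\mu .$$

The matrix $A/(1+A^2)$ has norm at most $\frac12$, however large $A$ is. Therefore

$$|\mathrm{Im}\,\mathcal V(z)+\lambda\Delta|\le\lambda^2S\Delta/8 .$$

Moreover $|\det(1-iA)|\ge1$. This proves (10).

*(b)* By (13), $|\lambda g_e|\le1$. Hence (6) applies with $c_1=\cos1$, and $|w_e|\le\lambda|g_e|$. The first term of $\mathcal V(z)$ in (5) has imaginary part

$$-\sum_e x_eg_e\sin(\lambda g_e)\le-\lambda\Delta\sin1 .$$

By (12) and $\lambda S\le1$, the second term has modulus at most $\lambda\Delta/(4\cos1)$. Since $\sin1-1/(4\cos1)>1/3$, the claim follows. ∎

### 3.5 The deformed integral

**Corollary.** *Assume that there are no ultraviolet subdivergences, in the sense that $|x^\nu\,\mathcal U^{-D/2}(\sum_e x_e)^{-\omega}|$ is $\Omega$-integrable. Use either (8) with $0<\lambda<8/S$, or (2) with $0<\lambda\le1/(S+\bar m^2)$. Then*

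$$\lim_{\delta\to0^+}I_\delta=\int z^\nu\;\mathcal U(z)^{-D/2}\,\mathcal V(z)^{-\omega}\,\mathcal J\,\Omega,\qquad\arg\mathcal V(z)\in[-\pi,0],\tag{14}$$

*whenever the right-hand side converges absolutely.*

*Proof.* Fix $\delta>0$ and increase the deformation parameter from $0$ to $\lambda$. By Theorem 1,

$$\mathrm{Im}\Big(\mathcal V(z)-i\delta\sum_e z_e\Big)\le-\delta\cos(1)\sum_e x_e$$

throughout. By (5), (6), (12) and (13), $|\mathcal V(z)|$ is at most a constant times $\sum_e x_e$. The derivatives required in Lemma 1 are bounded by (4). So the lemma applies, and $I_\delta$ can be computed on the deformed contour.

The function $\mathcal V(z(x))$ is real analytic. It is not identically zero, because $\Delta\equiv0$ would imply $\mathcal F\equiv0$. The integrand therefore converges almost everywhere as $\delta\to0$.

By (13), $|\arg\sum_e z_e|\le\alpha$ for some fixed $\alpha<\pi/2$. For $\mathrm{Re}\,\omega>0$, eq. (7) shows that a multiple of the modulus of the limiting integrand is a majorant. For $\mathrm{Re}\,\omega\le0$, a multiple of the function in the hypothesis is a majorant. Dominated convergence gives (14). ∎

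The Jacobian is also under control. Expanding (5) to second order gives

$$H_{ef}:=\sqrt{x_ex_f}\,\partial_e\partial_f\mathcal V=2\,(YY^T)_{ef}\;q_e\cdot q_f ,$$

and (12) shows that $\|H\|\le S/2$. For the contour (8), $\mathcal J\prod_e(z_e/x_e)=\det(\partial z/\partial x)$, and

$$\det(\partial z/\partial x)=\det\big[1-i\lambda\,(\mathrm{diag}(g)+H)\big].$$

The matrix $\mathrm{diag}(g)+H$ is real and symmetric. For $\lambda=4/S$ it follows that

$$1\le|\det(\partial z/\partial x)|\le\big[1+(6+4\bar m^2/S)^2\big]^{N/2}.$$

Suppose in addition that $\nu_e=1$, that $D,\omega\ge0$, and that $\Delta\ge\Delta_0\sum_e x_e$ with $\Delta_0>0$. Then the integrand of (14) is at most

$$\big[1+(6+4\bar m^2/S)^2\big]^{N/2}\,\big(S/2\Delta_0\big)^{\omega}$$

times that of the vacuum graph with unit masses. This bounds the Monte Carlo weights, and hence the variance, when points are drawn from the vacuum integrand.

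## 4. Sector decomposition

Theorem 1 fixes the sign of $\mathrm{Im}\,\mathcal V$ also for massless lines. The subtraction of infrared poles needs more. After a monomial has been factored out of $\mathcal F$, the remainder must stay away from zero on the whole closed sector. The deformation should therefore be normalised to the size of the monomials of $\mathcal F$.

A further difficulty is seen in the massless on-shell box with $\mathcal F=s\,(x_2x_4-x_1x_3)$. This polynomial vanishes at $x=(1,1,1,1)$, which is the corner $t_j=1$ of every sector. The deformation (1) is zero there, although the Landau equations are not satisfied. Such spurious singularities require an additional remapping in pySecDec [2,3]. We avoid them by defining one contour for all sectors.

### 4.1 A common contour for all sectors

Write $\mathcal F=\sum_af_ax^a$ with $f_a\ne0$, and put $\mathcal F_+=\sum_a|f_a|x^a$ and $\sigma_a=\mathrm{sign}f_a$. Let $\langle\cdot\rangle$ be the average over the exponent vectors $a$ with weights $\chi_a=|f_a|x^a/\mathcal F_+$. Define

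$$h=\langle\sigma\rangle=\frac{\mathcal F}{\mathcal F_+},\qquad\bar a=\langle a\rangle,\qquad\gamma=\langle\sigma\,(a-\bar a)\rangle,\qquad C=\langle(a-\bar a)(a-\bar a)^T\rangle .$$

Since $x_e\partial_e\chi_a=\chi_a(a_e-\bar a_e)$, we have $\gamma_e=x_e\partial_eh$.

Let $\Lambda$ be either of the matrices

$$\Lambda=1+C\qquad\text{or}\qquad\Lambda=\tfrac12(L+5)\cdot1 .$$

Both satisfy $\Lambda\ge1+C$. To see this for the second, note that every monomial of $\mathcal F$ occurs in $\mathcal W=\mathcal U\sum_e x_e$. The exponent vectors of $\mathcal W$ have non-negative entries and squared length at most $L+3$, so their mutual distances are at most $\sqrt{2L+6}$. A variance is at most a quarter of the squared range, and thus $C\le\frac12(L+3)$.

The contour is

$$z_e=x_e\exp(-i\theta\tau_e),\qquad\tau=\Lambda^{-1}\gamma ,\tag{15}$$

and one may always take $\theta=1$. With $\Lambda=1+C$, the vector $\tau$ is a regularised natural gradient of $h$, a construction borrowed from statistics [23]. We set

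$$\rho=\gamma^T\Lambda^{-1}\gamma,\qquad Z=e^{i\theta\,\bar a\cdot\tau}\,\frac{\mathcal F(z)}{\mathcal F_+(x)} .$$

For a face $\Gamma$ of the Newton polytope of $\mathcal F$, including the polytope itself, let $\mathcal F_\Gamma=\sum_{a\in\Gamma}f_ax^a$. We call $\mathcal F$ *pinch-free* if no $\Gamma$ admits a solution of

$$\mathcal F_\Gamma=x_1\partial_1\mathcal F_\Gamma=\dots=x_N\partial_N\mathcal F_\Gamma=0,\qquad\text{all }x_e>0 .\tag{16}$$

These are the Landau equations on the faces, as considered for example in [21,24]. The condition allows kinematics above threshold, as well as endpoint singularities which factorise into monomials.

We use the following result of geometric sector decomposition [4,5]. In the gauge $x_N=1$, the domain is tiled, up to a set of measure zero, by finitely many monomial maps $x_e=\prod_jt_j^{R_{ej}}$ from $(0,1]^{N-1}$. In each sector $k$, the polynomials $\mathcal U$ and $\mathcal F_+$ equal a monomial times polynomials $\mathcal U_k$ and $\mathcal F_{+,k}$ with positive coefficients and non-zero constant term. It follows that the weights $\chi_a$ are real analytic on the closed cube, and so are $h$, $\gamma$, $\tau$, $\rho$ and $Z$.

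**Theorem 2.** *Let $0<\theta<\pi$.*

*(a) On the contour (15) we have $|\tau|\le\frac12$, $\mathcal U(z)\ne0$, and*

$$\mathrm{Im}\,Z\le-\theta\Big(1-\frac\theta\pi\Big)\rho,\qquad|\mathrm{Re}\,Z-h|\le\frac{\theta^2}{2}\rho .\tag{17}$$

*For $\theta=1$, it follows that $|Z|\ge\frac25(|h|+\rho)$.*

*(b) $Z$ has no zero on any closed sector if and only if $\mathcal F$ is pinch-free.*

*(c) Suppose that $\mathcal F$ is pinch-free and that the Newton polytope of $\mathcal U\mathcal F$ has dimension $N-1$, so that the integral is not scaleless. Then the regulated integral is*

$$I=\sum_k|\det R_k|\int_{[0,1]^{N-1}}\prod_jdt_j\,t_j^{\alpha_{kj}-1}\;\mathcal U_k^{\,\omega-D/2}\,\mathcal F_{+,k}^{-\omega}\;\Phi ,\tag{18}$$

$$\Phi=e^{\,i\theta(\omega\bar a-\nu)\cdot\tau}\,\Big(\frac{\mathcal U(z)}{\mathcal U(x)}\Big)^{\omega-D/2}Z^{-\omega}\,\det(\delta_{ef}-i\theta\,x_f\partial_f\tau_e),\qquad\arg Z\in[-\pi,0].$$

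*The exponents $\alpha_{kj}(\nu,D)$ are those of the undeformed decomposition. The function $\Phi$ is real analytic on each closed cube and entire in $(\nu,D)$.*

In (c), the regulated integral has its usual meaning. The limit $\delta\to0^+$ is taken where the endpoint singularities are integrable, and the result is continued meromorphically in $(\nu,D)$.

*Proof of (a).* Put $\xi_a=(a-\bar a)\cdot\tau$, so that $Z=\langle\sigma e^{-i\theta\xi}\rangle$. We have

$$\langle\sigma\xi\rangle=\rho,\qquad\langle\xi^2\rangle=\tau^TC\tau\le\tau^T\Lambda\tau-|\tau|^2=\rho-|\tau|^2 .$$

Since $\rho^2\le\langle\xi^2\rangle$, this gives $|\tau|^2\le\rho-\rho^2\le\frac14$. Hence $\mathrm{Re}(z_e/x_e)\ge\cos(\theta/2)>0$, and (6) applies to $\mathcal U$.

Next we use $|y-\sin y|\le y^2/\pi$ for real $y$. To check this, let $f(y)=y^2/\pi-y+\sin y$ for $y\geq0$. Its derivative is concave on $[0,\pi/2]$ and vanishes at both ends, so $f\ge0$ there. The identity $f(\pi-y)=f(y)$ covers $[\pi/2,\pi]$. For $y\ge\pi$ we have $y^2/\pi-y\ge y-\pi\ge-\sin y$. Therefore

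$$-\mathrm{Im}\,Z=\langle\sigma\sin\theta\xi\rangle\ge\theta\rho-\frac{\theta^2}{\pi}\langle\xi^2\rangle,\qquad|\mathrm{Re}\,Z-h|\le\frac{\theta^2}{2}\langle\xi^2\rangle ,$$

which proves (17). Combining the two bounds gives

$$|h|+\rho\le|\mathrm{Re}\,Z|+\frac{1+\theta^2/2}{\theta(1-\theta/\pi)}\,|\mathrm{Im}\,Z| .\tag{19}$$

At $\theta=1$ the fraction is below $2.21$, so the right-hand side is at most $\frac52|Z|$.

*Proof of (b).* By (19), $Z=0$ implies $h=\gamma=0$. The converse also holds, because $\gamma=0$ gives $\tau=0$ and $Z=h$.

Take a point of a closed cube, and let $J$ be the set of indices with $t_j=0$. The weights which survive there belong to the exponents minimising $\sum_{j\in J}\sum_e a_eR_{ej}$, that is, to a face $\Gamma$. They are proportional to $|f_a|x'^a$, where $x'$ is the positive point obtained by replacing the vanishing $t_j$ by 1. Thus

$$h=\frac{\mathcal F_\Gamma}{\mathcal F_{+,\Gamma}},\qquad\gamma_e=\frac{x_e\partial_e\mathcal F_\Gamma-\bar a_e\mathcal F_\Gamma}{\mathcal F_{+,\Gamma}}\qquad\text{at }x' .$$

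A zero of $Z$ therefore gives a solution of (16).

Conversely, let $x'$ solve (16), and choose a vector $n$ such that $n\cdot a$ is minimal exactly on $\Gamma$. Along $x_e=x_e'\,r^{n_e}$ with $r\to0^+$, both $h$ and $\gamma$ tend to zero. There are finitely many closed cubes and each is compact, so $Z$ vanishes at a point of one of them. ∎

### 4.2 Extraction of the poles

*Proof of (c).* Let $\mathcal D$ be the set of $(\nu,D)$ with $\mathrm{Re}\,\omega>0$ for which

$$\mathcal M(x)=|x^\nu\,\mathcal U^{\omega-D/2}\,\mathcal F_+^{-\omega}|$$

is $\Omega$-integrable. Integrability means $\mathrm{Re}\,\alpha_{kj}>0$ for all $k,j$, so $\mathcal D$ is open and convex.

It is also non-empty. Take $D/2>\omega>0$, and take $\nu$ in the relative interior of $(D/2-\omega)\,\mathrm{Newt}(\mathcal U)+\omega\,\mathrm{Newt}(\mathcal F)$. This is consistent with $\sum_e\nu_e=\omega+LD/2$. Integrability at such points is the convergence theorem for Euler–Mellin integrals of polynomials with positive coefficients [25].

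Fix $(\nu,D)\in\mathcal D$. The integrand of (3) is $x^\nu\,\mathcal U^{\omega-D/2}(\mathcal F-i\delta\mathcal W)^{-\omega}$. The derivatives of $\tau$ required in Lemma 1 are bounded, because $\tau$ is a smooth function of the weights $\chi_a$. We reach the contour (15) in three steps.

1. Let $\theta_0=\min\{1,\pi/(2\sqrt{2L+6})\}$, and let the deformation parameter $\theta'$ run from $0$ to $\theta_0$. Each exponent $b$ of $\mathcal W$ satisfies $|b-\bar a|\le\sqrt{2L+6}$, and $|\tau|\le\frac12$. So $\widetilde{\mathcal W}=e^{i\theta'\bar a\cdot\tau}\mathcal W(z)$ has $|\arg\widetilde{\mathcal W}|\le\pi/4$ and real part at least $\mathcal W(x)/\sqrt2$. By (17),
$$\mathrm{Im}\big[e^{i\theta'\bar a\cdot\tau}(\mathcal F(z)-i\delta\mathcal W(z))\big]=\mathrm{Im}\big[\mathcal F_+Z-i\delta\widetilde{\mathcal W}\big]\le-\delta\,\mathcal W(x)/\sqrt2 .$$
Since $\mathcal F_+$ is at most a constant times $\mathcal W$, and all phases are bounded, a multiple of $\mathcal M$ is a majorant at fixed $\delta>0$. By Lemma 1, $I_\delta$ can be computed at $\theta'=\theta_0$.

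2. At $\theta'=\theta_0$, eq. (7) gives $|\mathcal F_+Z-i\delta\widetilde{\mathcal W}|\ge\mathcal F_+|Z|/\sqrt2$. By (b) and compactness, $|Z|$ is bounded below. Hence the limit $\delta\to0^+$ exists by dominated convergence, and it selects $\arg Z\in[-\pi,0]$.

3. With $\delta=0$, let $\theta'$ run from $\theta_0$ to $\theta$. By (19) and (b), $|Z|$ is bounded below uniformly on this interval. A multiple of $\mathcal M$ is again a majorant, and Lemma 1 applies.

Inserting the sector maps gives (18) on $\mathcal D$.

The Jacobian in $\Phi$ is an analytic function of the $\chi_a$. The ratio $\mathcal U(z)/\mathcal U(x)$ is a sum of the phases $e^{-i\theta b\cdot\tau}$ over the exponents $b$ of $\mathcal U$, with weights $x^b/\mathcal U(x)$. These weights are analytic on the closed cube. Neither this ratio nor $Z$ vanishes there, by (6) and (b), so both have analytic logarithms. This proves the statement about $\Phi$.

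Finally, Taylor subtraction in each $t_j$ at $t_j=0$ continues (18) meromorphically to all $(\nu,D)$. ∎

The Laurent coefficients in $\epsilon$ are now obtained exactly as in the Euclidean region [1]. After enough subtractions, they are integrals of bounded functions times powers of $\log t_j$. As usual, an additional regulator is needed if some $\alpha_{kj}$ is a non-positive integer for all $\epsilon$.

### 4.3 Application

We return to the box with $\mathcal F=s\,(x_2x_4-x_1x_3)$ and $s>0$. Let $n=(-1,1,-1,1)$ and choose $\Lambda=1+C$. Then

$$h=\frac{x_2x_4-x_1x_3}{x_2x_4+x_1x_3},\qquad\gamma=\frac{1-h^2}{2}\,n,\qquad C=\frac{1-h^2}{4}\,nn^T,$$

and therefore

$$\tau=\frac{1-h^2}{2(2-h^2)}\,n,\qquad\rho=\frac{(1-h^2)^2}{2-h^2}.$$

For $|h|\le\frac12$ we have $\rho\ge\frac12-h^2\ge\frac12-|h|$. Hence $|h|+\rho\ge\frac12$ everywhere, and for $\theta=1$ we obtain $|Z|\ge\frac15$ on all closed sectors. This includes the corner where (1) fails.

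Conversely, the contour (15) loses no case that (1) can treat on the same sectors. At a zero of $Z$ we have $h=\gamma=0$. Then $\mathcal F_k=h\,\mathcal F_{+,k}$ and all $t_j\partial_j\mathcal F_k$ vanish, so (1) meets a zero of $\mathcal F_k$ for every choice of the $\lambda_j$.

For an amplitude such as $gg\to HH$ [2], the results can be used as follows.

- For integrals which converge on the deformed contour and have no ultraviolet subdivergences, (8) can be used with the single value $\lambda=4/s$. This value is valid for all topologies, masses and scattering angles. The contour needs only matrix operations, without expanding $\mathcal U$ or $\mathcal F$.
- For programs based on (2), the value $\lambda=1/(s+\bar m^2)$ always gives the correct sign.
- For divergent pinch-free integrals, (15) can be used with $\theta=1$. The sectors are those of the Euclidean problem, and no remapping at $t_j=1$ is needed.

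## 5. Conclusions

We have shown that the contour deformation for multi-loop Feynman parameter integrals can be fixed without sampling the integrand. The linear gradient deformation has the causal sign for $\lambda\le8/s$, independently of the loop order, the topology, the masses and the number of legs. The one-loop bubble shows that this is optimal for real squared masses. A second explicit contour turns every pinch-free integral into sector integrals to which the standard pole subtraction applies.

Three questions are left open. For non-negative squared masses we have located the best constant only between 8 and 10. Our contours are valid, but we have not shown that they minimise the variance, and they can serve as starting points for optimisation as in [15,16]. Integrals with solutions of (16) still require a dissection of the domain [20,21].

## References

[1] T. Binoth and G. Heinrich, Nucl. Phys. B 585 (2000) 741, hep-ph/0004013.

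[2] S. Borowka, G. Heinrich, S. Jahn, S. P. Jones, M. Kerner and J. Schlenk, *Multi-loop calculations: numerical methods and applications*, arXiv:1704.03832.

[3] S. Borowka et al., Comput. Phys. Commun. 222 (2018) 313, arXiv:1703.09692.

[4] C. Bogner and S. Weinzierl, Comput. Phys. Commun. 178 (2008) 596, arXiv:0709.4092.

[5] T. Kaneko and T. Ueda, Comput. Phys. Commun. 181 (2010) 1352, arXiv:0908.2897.

[6] D. E. Soper, Phys. Rev. D 62 (2000) 014009, hep-ph/9910292.

[7] T. Binoth, J.-P. Guillet, G. Heinrich, E. Pilon and C. Schubert, JHEP 10 (2005) 015, hep-ph/0504267.

[8] Z. Nagy and D. E. Soper, Phys. Rev. D 74 (2006) 093006, hep-ph/0610028.

[9] C. Anastasiou, S. Beerli and A. Daleo, JHEP 05 (2007) 071, hep-ph/0703282.

[10] S. Borowka, J. Carter and G. Heinrich, Comput. Phys. Commun. 184 (2013) 396, arXiv:1204.4152.

[11] S. Mizera, *Crossing symmetry in the planar limit*, arXiv:2104.12776.

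[12] H. S. Hannesdottir and S. Mizera, *What is the iε for the S-matrix?*, arXiv:2204.02988.

[13] M. Borinsky, H. J. Munch and F. Tellander, Comput. Phys. Commun. 292 (2023) 108874, arXiv:2302.08955.

[14] Y. Xu, *Compact multiloop amplitudes from Schwinger-parameter geometry*, arXiv:2612.00178.

[15] R. Winterhalder et al., *Targeting multi-loop integrals with neural networks*, arXiv:2112.09145.

[16] S. Jones, D. Maître and A. Olsson, *Regionally optimal contour deformations with neural networks*, arXiv:2601.11448.

[17] H. J. Munch, *Evaluating Feynman integrals using D-modules and tropical geometry*, arXiv:2401.00891.

[18] S. Becker and S. Weinzierl, Phys. Rev. D 86 (2012) 074009, arXiv:1208.4088.

[19] Z. Capatti, V. Hirschi, D. Kermanschah, A. Pelloni and B. Ruijl, JHEP 04 (2020) 096, arXiv:1912.09291.

[20] S. P. Jones, A. Olsson and T. W. Stone, *Positive integrands from Feynman integrals in the Minkowski regime*, arXiv:2506.24073.

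[21] E. Gardi, F. Herzog, S. Jones and Y. Ma, *Dissecting polytopes: Landau singularities and asymptotic expansions in 2→2 scattering*, arXiv:2407.13738.

[22] J. D. Bjorken and S. D. Drell, *Relativistic Quantum Fields*, McGraw-Hill (1965), ch. 18.

[23] S. Amari, Neural Comput. 10 (1998) 251.

[24] C. Fevola, S. Mizera and S. Telen, *Principal Landau determinants*, arXiv:2311.16219.

[25] C. Berkesch, J. Forsgård and M. Passare, Michigan Math. J. 63 (2014) 101.
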